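\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newenvironment{myproof}{\begin{proof}\renewcommand*{\qedsymbol}{\(\blacksquare\)}}{\end{proof}}

\begin{document}

\title[Surrounding a robber on a surface]{Surrounding a robber on a surface:\\ the square root bound fails}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mohar conjectured that $O(\sqrt g\,)$ cops can catch a robber on every connected graph of genus $g$. The classical linear upper bound also holds, up to a constant factor, when the cops have to surround the robber.

We prove that for surrounding the square root bound is false, and by a power of $g$. There is an $\varepsilon>0$ such that $g^{1/2+\varepsilon}$ cops are needed on some graphs of bounded degree with at most $g$ edges. Thus the analogue of Meyniel's conjecture fails even for bounded degree. On the same graphs the man escapes from $g^{1/2+\varepsilon}$ lions in the continuous Lion and Man game.

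Mohar's conjecture for the ordinary cop number remains open. Our result shows that it cannot be proved by a method that also works for surrounding.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In the game of Cops and Robber, $k$ cops and then one robber choose vertices of a finite connected graph $G$. The two sides take turns. On its turn, each player of a side moves along an edge or stays put. The \emph{cop number} $c(G)$ is the least $k$ for which the cops can force one of them onto the vertex of the robber. We refer to a cop as she and to the robber as he.

Aigner and Fromme~\cite{AF} showed that one cop can guard an isometric path, and deduced that three cops suffice on planar graphs. The same tool gives bounds that are linear in the genus~\cite{BELP,Sch}. In the other direction, there are graphs of genus $g$ with cop number $g^{1/2-o(1)}$, see~\cite{BKL,HMG,MoNotes}. Mohar conjectured that the exponent $1/2$ is correct. Ir\v{s}i\v{c}, Mohar and Wesolek~\cite{IMW}, who proved that two cops win the geodesic version of the game on every compact hyperbolic manifold, single out this problem, for graphs and for surfaces, as a main open question.

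\begin{conjecture}[\cite{IMW,MoNotes,MoGeo}]
\label{conj:mohar}
Every connected graph of genus $g$ has cop number $O(\sqrt g\,)$.
\end{conjecture}

The weaker form $g^{1/2+o(1)}$ is open too. The conjecture is a topological counterpart of the following conjecture of Meyniel.

\begin{conjecture}[\cite{Fr}]
\label{conj:meyniel}
Every connected graph on $n$ vertices has cop number $O(\sqrt n\,)$.
\end{conjecture}

Erde~\cite{Erde} recently proved the bound $O(n^{3/4}\log n)$, and reports that Geneson independently obtained essentially the same bound. In Erde's proof a cop guesses where the robber will be and runs towards him from ahead. Against a robber who follows a random walk with known distribution, she succeeds with probability $\Omega(n^{-1/2})$. It is natural to hope that such interceptions, together with isometric paths, lead to the exponent $1/2$ in Conjecture~\ref{conj:mohar}.

The ability to stop the robber from ahead is measured by the \emph{surrounding game} of Burgess et al.~\cite{Burgess}. Here the robber may never end his turn on a vertex occupied by a cop, and the cops win by occupying all his neighbours. The least number of cops that can win is the \emph{surrounding cop number} $\sigma(G)$. It is not bounded by any function of $c(G)$ and the maximum degree~\cite{JSU}. In terms of the genus, however, the two parameters have so far behaved alike. Bradshaw and Hosseini~\cite{BH} adapted the guarding of paths to prove $\sigma(G)=O(g)$. Complete graphs give a lower bound of order $\sqrt g$, and we know of no larger lower bound in the literature.

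Our main result is that $1/2$ is not the right exponent. Recall that the genus of a connected graph is at most its number of edges.

\begin{theorem}
\label{thm:main}
There are constants $\varepsilon>0$ and $\Delta$ such that for every sufficiently large $g$ there is a connected graph $G$ with at most $g$ edges, maximum degree at most $\Delta$, and
\[
\sigma(G)\ge g^{1/2+\varepsilon}.
\]
\end{theorem}

So for surrounding, Conjecture~\ref{conj:mohar} fails even in its weaker form, and Conjecture~\ref{conj:meyniel} fails for graphs of bounded degree. We stress that the theorem does not settle either conjecture for $c(G)$. It does rule out every proof of Conjecture~\ref{conj:mohar} that would also surround the robber, on graphs of bounded degree, with $g^{o(1)}$ times as many cops.

The result carries over to Rado's game of Lion and Man, in the formulation of~\cite{BLW,IMW}. The players move along $1$-Lipschitz paths, and the lions want one of them to occupy the same point as the man. We recall the definition of a strategy in Section~\ref{sec:general}.

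\begin{theorem}
\label{thm:lions}
There is an $\varepsilon>0$ such that for every sufficiently large $g$ there is a connected metric graph with at most $g$ edges, all of unit length, on which the man has a strategy to escape from $g^{1/2+\varepsilon}$ lions, from suitable initial positions.
\end{theorem}

Our graphs are relatives of the butterfly and de Bruijn graphs. A vertex stores a list of variables. As the robber advances, he forgets old variables and chooses values for new ones. A cop who comes from ahead has time to copy a variable in the second half of its life, but has to guess one in the first half. This is the exponent $1/2$ of Erde's argument, and the robber cannot beat it on average over time. He can, however, raise the number of guesses at a few moments of his choice, and pay this back in small amounts at many later moments. The cops must then spread their attack over many moments, and a further family of variables forces each cop to choose her moment early. The gain is larger than the square root of the extra size of the graph. We repeat this on logarithmically many time scales.

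Section~\ref{sec:prelim} contains definitions and three elementary lemmas. In Section~\ref{sec:one} we treat one time scale, which is the main part of the work. The scales are combined in Section~\ref{sec:escape}, where Theorem~\ref{thm:main} is proved. Theorem~\ref{thm:lions} is proved in Section~\ref{sec:general}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Layered graphs and variables}
A \emph{layered graph} $H$ has its vertices partitioned into finite \emph{layers} $H_\ell$, $\ell\in\Z$, and all its edges join consecutive layers.

We describe layers by variables. A \emph{variable} has a finite set of values, a \emph{birth} $b\in\Z$ and a \emph{death} $e>b$. Its \emph{half-life} is $(e-b)/2$ and its \emph{midpoint} is $\mu=(b+e)/2$. It is \emph{alive} in layer $\ell$ if $b\le\ell<e$, and \emph{young} in layer $\ell$ if $b\le \ell<\mu$. The vertices of $H_\ell$ will be the assignments of values to the variables alive in layer $\ell$.

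We write $t\bmod P$ for the residue in $\{0,\dots,P-1\}$. All constants implicit in $O(\cdot)$ are absolute.

\subsection{Counting and probabilistic lemmas}
The following lemmas are proved in Appendix~\ref{app}. The first one counts the variables that are alive or young.

\begin{lemma}
\label{lem:count}
Let $h\colon\Z\to\Z_{>0}$ be periodic with mean $\bar h$, and suppose that $t\mapsto t+h(t)$ is a bijection of $\Z$. Then for every $\ell\in\Z$ there are exactly $\bar h$ integers $t$ with $t\le \ell<t+h(t)$.
\end{lemma}

The second one is the principle of deferred decisions.

\begin{lemma}
\label{lem:guess}
A procedure reads finitely many independent uniformly random bit strings, in an order that may depend on what it has read. At any time it may record a guess for a string that it has not read, at most once for each string. Let $E$ be an event that is decided before the first guess. Then the probability that $E$ holds, all guesses are correct, and the guessed strings have at least $N$ bits in total, is at most $2^{-N}\Prob(E)$.
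\end{lemma}

The third one is a simple one-sided local lemma, in the spirit of Pegden~\cite{Peg}.

\begin{lemma}
\label{lem:select}
Let $\Xi_1,\Xi_2,\dots$ be independent random variables, each with finitely many values. For $q\ge2$ let $B_q$ be an event determined by $\Xi_1,\dots,\Xi_{q+1}$, and suppose that $\Prob(B_q\mid \Xi_1,\dots,\Xi_{q-2})\le 1/100$ always holds. Then there is a sequence of values for which no $B_q$ occurs.
\end{lemma}

\section{One time scale}
\label{sec:one}

Let $\kappa$ be a sufficiently large integer coprime to $6$, and put
\[
K=2^\kappa-1,\qquad Z=\kappa^2,\qquad P=KZ,\qquad R=10P .
\]
Then $K$ and $P$ are coprime to $6$. The \emph{window} $w$ is the set of integers in $[Zw,Z(w+1))$, and the \emph{block} $q$ is the set of integers in $[qR,(q+1)R)$.

\subsection{The graph $H$}
For every integer $t=Zw+z$, where $0\le z<Z$, we introduce five \emph{data variables} of \emph{index} $t$.
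\begin{itemize}
\item The \emph{anchor} $A_t$ has values in $\{0,1\}^{500}$, birth $t$ and half-life $4P+(t\bmod P)$.
\item For $i\in\{0,1\}$, the \emph{long bit} $Y_{t,i}$ has birth $t$ and half-life $Z(K+(w\bmod K)+i)$.
\item For $i\in\{0,1\}$, the \emph{short bit} $S_{t,i}$ has birth $t-2Z$ and death $t$.
\end{itemize}
For every window $w$ there is also a \emph{mode} $M_w$ with values in $\{0,\dots,Z\}$, birth $Z(w-3)$ and death $Z(w+6)$.

For $0\le m\le Z$ let
\[
\Lambda(m)=\{z\in\{0,\dots,Z-1\} : \lfloor (z+1)m/Z\rfloor>\lfloor zm/Z\rfloor\}.
\]
This set is evenly spread, in the sense that
\begin{equation}
\label{eq:even}
|\Lambda(m)\cap[0,y)|=\lfloor ym/Z\rfloor\qquad(y=0,\dots,Z).
\end{equation}
The index $t=Zw+z$ is \emph{locked} if $z\in\Lambda(M_w)$. A vertex of $H_{t-1}$ and a vertex of $H_t$ are adjacent if they agree on all variables alive in both layers and, in case $t$ is locked,
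\[
Y_{t,0}=S_{t,0}\quad\text{and}\quad Y_{t,1}=S_{t,1}.
\]
The graph $H$ is invariant under the shift by $P$ layers. Each vertex has at most $2^{504}(Z+1)$ neighbours in each adjacent layer. The \emph{zero vertices}, in which all values are zero, form a path.

The half-life of $Y_{t,i}$ lies between $P$ and $2P$. Its midpoint is $Z\pi_i(w)+z$, where
\[
\pi_i(w)=w+K+(w\bmod K)+i\equiv 2w+i\pmod K .
\]
Its death lies in a window congruent to $3w+2i$ modulo $K$. The midpoint and the death of $A_t$ are congruent to $2t$ and $3t$ modulo $P$. Hence, in each of the five families of data variables, every integer is the birth of exactly one variable, the midpoint of exactly one, and the death of exactly one.

By Lemma~\ref{lem:count} there is a number $d$ such that, in every layer, the young data variables have $d$ bits in total and the alive ones have $2d$ bits. Nine modes are alive in each layer, so
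\begin{equation}
\label{eq:size}
|H_\ell|=4^d(Z+1)^9 .
\end{equation}
We put
\[
\theta=2^{-d}K^{-3/4}.
\]

\subsection{An auxiliary game}
Let $k>0$ be a real number. The following game on $H$ is played by the robber and an adversary, who controls \emph{pursuers}. The robber starts at the zero vertex $r_0\in H_0$. We write $x_t$ for the layer of a pursuer at the end of round $t$. Round $t=1,2,\dots$ has three steps.
\begin{enumerate}
\item Each pursuer is either deleted, or moved along a finite walk in $H$. The walk uses only layers that differ from $x_{t-1}$ by at most one and are at least $t-1$. It ends in a layer $x_t\ge t$.
\item If $t=(q-1)R$ with $q\ge2$, the adversary places at most $k$ new pursuers in layers at least $t$. They are numbered, and are called the pursuers \emph{of block $q$}.
\item The robber moves to a neighbour $r_t\in H_t$ of $r_{t-1}$.
\end{enumerate}
A pursuer of block $q$ \emph{threatens} an integer $a$ of block $q$ if, at the end of round $a-1$, she is present, $x_{a-1}\le a+2$, and her vertex agrees with $r_{a-1}$ on every variable that is alive in all of the layers $a-1,\dots,a+2$.

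\begin{theorem}
\label{thm:one}
For every $k>0$ the robber has a strategy that ensures that every integer is threatened by at most $\theta k$ pursuers.
\end{theorem}

If the robber fails, he fails after finitely many rounds, so the game is determined~\cite{GS}. It is therefore enough to fix a deterministic strategy of the adversary and to find one play in which the robber succeeds against it. This strategy is fixed for the rest of the section.

\subsection{The moves of the robber}
For each data variable $V$ of index at least $R$, choose a value $\xi(V)$ uniformly and independently. For smaller indices put $\xi(V)=0$.

The modes are computed from \emph{flags} $f_w\in\{0,1\}$, which are zero for all windows before block $2$. Put $m_w=0$ for $w<0$, and for $w\ge0$ put
\begin{align}
u_w&=\kappa\max\{f_{w-1},f_w\}, &
\bar m_w&=\tfrac12\bigl(m_{\pi_0^{-1}(w)}+m_{\pi_1^{-1}(w)}\bigr),\notag\\
m'_w&=\max\{0,\lceil \bar m_w\rceil-3\}+u_w, &
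m_w&=\min\{Z,m'_w\}.\label{eq:modes}
\end{align}
Informally, $\bar m_w$ is a debt inherited from earlier windows, at most three units of it are repaid, and $u_w$ is a new loan. An integer in window $w$ is \emph{regular} if $m_w=m'_w$ and $m_{w+1}=m'_{w+1}$.

In round $t$ the robber gives values to the variables born at $t$. He gives $M_w$ the value $m_w$, and an anchor or a long bit $V$ the value $\xi(V)$. He gives $S_{t+2Z,i}$ the value $\xi(Y_{t+2Z,i})$ if its index is locked, and $\xi(S_{t+2Z,i})$ otherwise. These moves are legal. The rounds before $Z(w+1)$ depend only on the flags up to $f_{w+3}$ and on the data of index less than $Z(w+3)$.

It remains to define the flags, which we do recursively. Given the flags before window $w$ and a vector $\varphi=(\varphi_0,\dots,\varphi_3)\in\{0,1\}^4$, let $\Pi(w,\varphi)$ consist of the rounds before $Z(w+1)$ of the play in which $(f_w,\dots,f_{w+3})$ is replaced by $\varphi$. Set $f_w=1$ if, for some $\varphi$, some integer of window $w$ is regular and threatened by more than $\theta k$ pursuers in $\Pi(w,\varphi)$. Otherwise set $f_w=0$. The play with these flags is the \emph{true play}.

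We regard $f_w$ as being computed in step (3) of round $Z(w-3)$, when it is first needed, by reading all data of index less than $Z(w+3)$. Thus:
\begin{equation}
\label{eq:read}
\parbox{0.85\textwidth}{A value of index $t$ is not read in or before round $t-6Z$. If it is read before the robber first uses it in a move, then it is read to compute a flag $f_w$ with $|Zw-t|\le 3Z$.}
\end{equation}

The first lemma says that the debt stays small when flags are rare.

\begin{lemma}
\label{lem:debt}
If every block contains at most $K^{4/5}$ windows with $f_w=1$, then $m_w=m'_w$ for all $w\ge0$.
\end{lemma}

\begin{proof}
Put $u_w=0$ for $w<0$. For a sequence $y$, let $(Qy)_w=\frac12(y_{\pi_0^{-1}(w)}+y_{\pi_1^{-1}(w)})$. Then $(Q^\kappa u)_w$ is the average of $2^\kappa$ terms $u_{w'}$, all with $w-2\kappa K\le w'\le w$. The terms correspond to the integers $s=0,\dots,2^\kappa-1$, and $w\equiv 2^\kappa w'+s\pmod K$. Hence each $w'$ occurs at most twice. Only $O(\kappa K^{4/5})$ windows in this range have $u_{w'}\ne0$. Therefore
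\[
(Q^\kappa u)_w=O(\kappa^2K^{-1/5})\le 2 .
\]

Let $v=u+Qu+\dots+Q^{\kappa-1}u$. Then $u\le v\le\kappa^2=Z$, and $Qv=v-u+Q^\kappa u\le v-u+2$. By induction on $w$,
\[
m_w\le m'_w\le\max\{0,(Qv)_w-2\}+u_w\le v_w\le Z.\qedhere
\]
\end{proof}

\subsection{The chances of one pursuer}
The next lemma is the heart of the proof. Although a block has $R=10KZ$ elements, a pursuer has in effect only $O(Z)$ attempts in it.

\begin{lemma}
\label{lem:main}
Fix $q\ge2$, a vector $\varphi\in\{0,1\}^4$ and a pursuer of block $q$, specified by her number. Condition on any values of the data of index less than $(q-1)R$. For $a$ in block $q$, let $T_a$ be the event that in $\Pi(\lfloor a/Z\rfloor,\varphi)$ the integer $a$ is regular and is threatened by this pursuer. Then
\[
\sum_{a}\Prob(T_a)=O\bigl(Z\,2^{-d-2\kappa\varphi_0}\bigr).
\]
\end{lemma}

\begin{proof}
Fix $a=Zw+z$ in block $q$, where $0\le z<Z$. Write $a-4P=nP+y$ with $P-1\le y\le 2P-2$, and define the \emph{checkpoint}
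\[
p=p(a)=nP+\lceil y/2\rceil .
\]
The following facts are immediate from the definition of the anchors.
\begin{itemize}
\item $4P\le a-p<5P$, and the midpoint of $A_p$ is $a$ or $a+1$.
\item Every anchor born at or before $p$ has midpoint at most $a+1$.
\item For $0\le h\le (P-1)/2$, the death of $A_{p-h}$ is at least $2a-p-3h$.
\end{itemize}

Suppose that the pursuer threatens $a$. Then $x_t\le 2a+1-t$ for $t\le a-1$. Define her \emph{slack} and her \emph{class} by
\[
s=2a+1-p-x_p\ge0,\qquad j=\min\{\lfloor s/Z\rfloor+1,\ j_0\},\qquad\text{where } j_0=\lfloor K/4\rfloor .
\]
In what follows, ``from round $t$ on'' means from the end of round $t$ to the end of round $a-1$.

\begin{claim}
\label{cl:where}
A pursuer of class $j$ who threatens $a$ has the following properties.
\begin{enumerate}
\item[(a)] From any round $t$ on, she visits only layers in $[t,2a+2-t]$.
\item[(b)] If $j<j_0$, then from round $p-P$ on she visits only layers above $a-jZ$.
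\item[(c)] If $1\le h\le (j-1)Z/8$, then from round $p-h$ on she visits only layers in which $A_{p-h}$ is alive.
\end{enumerate}
\end{claim}

\begin{myproof}
Part (a) follows from the rules and from $x_t\le 2a+1-t$.

For (b) we have $s<jZ\le P/4$. If $p-P\le t\le p$, then $x_t\ge x_p-P>a$. If $t\ge p$, we average the inequalities $x_t\ge t$ and $x_t\ge x_p-(t-p)$ and get $x_t>a-s/2$. During a round she goes at most one layer lower, which proves (b).

For (c) we have $s\ge (j-1)Z\ge Z$ and $h\le s/8$. If $t\ge p$, we average $x_t\le x_p+(t-p)$ and $x_t\le 2a+1-t$ and get $x_t\le 2a+1-p-s/2$. This also holds for $p-h\le t\le p$, since then $x_t\le x_p+h$. So from round $p-h$ on, her layer is at least $p-h$ and at most
\[
2a+2-p-s/2<2a-p-3h .\qedhere
\]
\end{myproof}

For each $j$ we now make a list of variables that a pursuer of class $j$ has to guess. If $j<j_0$, call an anchor or a long bit \emph{remote} if its birth is less than $a-4jZ$ and its midpoint is greater than $a+4jZ$. If $j=j_0$, no variable is remote.

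\smallskip
\noindent\emph{The list for $j\ge2$.} It consists of
\begin{itemize}
\item the anchors with birth at most $a-1$ and midpoint at least $a+2$,
\item the remote long bits, and
\item the anchors $A_{p-h}$ with $1\le h\le (j-1)Z/8$.
\end{itemize}

\noindent\emph{The list for $j=1$.} Whenever the robber locks an index $t$, we regard $S_{t,i}$ and $Y_{t,i}$ as a single \emph{fused} bit of index $t$. Its value for the robber is $\xi(Y_{t,i})$. Its birth is $t-2Z$, and its midpoint is $Z$ less than that of $Y_{t,i}$. After this identification, we list all data variables with birth at most $a-1$ and midpoint at least $a+2$, except for fused bits of index $a$, $a+1$ or $a+2$. Every remote long bit is listed, either alone or fused, and we call it remote in both cases.

\begin{claim}
\label{cl:bits}
For $j\ge2$ the listed variables have at least $d+5jZ$ bits. For $j=1$ they have at least $d+2\kappa\varphi_0-O(1)$ bits, provided that $a$ is regular.
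\end{claim}

\begin{myproof}
We compare the list with the $d$ bits that are young in layer $a$.

If $2\le j<j_0$, the list misses two young anchors, $2Z$ short bits and at most $2(8jZ+1)$ long bits. If $j=j_0$, it misses two anchors, $2Z$ short bits and at most $4P$ long bits. In both cases at most $20jZ$ bits are missing. The anchors $A_{p-h}$ are not young in layer $a$, and they add $500\lfloor (j-1)Z/8\rfloor\ge 25jZ$ bits.

Let $j=1$, and let $\mu$ be the midpoint of $Y_{t,i}$. The bits $S_{t,i}$ and $Y_{t,i}$ are young in $[t-2Z,t-Z)$ and in $[t,\mu)$, while the fused bit is young in $[t-2Z,\mu-Z)$. So fusing adds a young bit in layer $a$ if $t\in(a,a+Z]$, and removes one if $\mu\in(a,a+Z]$. Put $\rho=(z+1)/Z$. By~\eqref{eq:even}, the net change is
\[
2(1-\rho)(m_w-\bar m_w)+2\rho\,(m_{w+1}-\bar m_{w+1})+O(1).
\]
If $a$ is regular, then by~\eqref{eq:modes} both differences are at least $\kappa\varphi_0-3$. After fusing, all but $O(1)$ of the young bits are listed.
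\end{myproof}

For each listed variable we record the value that it has at the vertex of the pursuer, and call this her \emph{guess}. For a remote variable of index $t$ we do so after step (1) of round $t-6Z$, using the anchor or the long bit itself. For any other listed variable we do so after step (1) of the round of its birth; for a fused bit we use whichever of its two parts is alive in her layer. If she is absent or holds no such value, the guess is zero. Whether a guess is to be recorded is known at that moment, because the mode that governs the index $t$ is born before round $t-2Z$.

\begin{claim}
\label{cl:right}
If the pursuer threatens $a$ and has class $j$, then all her guesses for the list of class $j$ equal the values of the robber.
\end{claim}

\begin{myproof}
Every listed variable, or one part of it if it is fused, is alive in all of the layers $a-1,\dots,a+2$. So she agrees with the robber on it at the end of round $a-1$. We show that her value has not changed since the guess.

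Consider a remote variable with index $t$ and midpoint $\mu$. Then $t>p$. By Claim~\ref{cl:where}(a) and (b), from round $t-6Z$ on her layer is greater than $a-jZ>t$ and at most $2a+2+6Z-t<2\mu-t$. The variable is alive in all these layers, so its value does not change.

The anchors $A_{p-h}$ are covered by Claim~\ref{cl:where}(c). Any other listed variable has some birth $b$ and death at least $2a+4-b$. By Claim~\ref{cl:where}(a), it is alive in all layers that she visits from round $b$ on. This finishes the proof unless the variable is fused.

For a fused bit of index $t$ we have $j=1$, and we must check that her value is preserved when she passes between the layers $t-1$ and $t$. If $t\le a-Z$, she never does so after the guess, by Claim~\ref{cl:where}(b). Otherwise $a-Z<t<a+2Z$, and from round $t-2Z$ on she stays in layers in $(a-Z,a+4Z)$. The mode $M_{\lfloor t/Z\rfloor}$ is alive in all these layers. Her value of this mode is therefore constant, and it equals the value of the robber because she threatens $a$. So $t$ is locked for her too, and the value is preserved.
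\end{myproof}

We cannot apply Lemma~\ref{lem:guess} yet, because the flags are computed from future data and may reveal something about them. We remove this dependence by a union bound over a few flags.

The indices of the listed variables that are not remote lie in a set $X$ that depends only on $a$ and $j$. If $j=j_0$, take $X=[a-6P,a]$. If $j<j_0$, let $X$ consist of
\begin{itemize}
\item the integers in $[a-4jZ,\,a+2Z]$ and in $[p-(j-1)Z/8,\,p)$,
\item the indices of the long bits with midpoint in $(a,\,a+4jZ]$, and
\item the indices of the anchors with midpoint in $[a+2,\,a+4jZ]$.
\end{itemize}
The set $X$ meets $O(j)$ windows. For the long bits this holds because each $\pi_i$ is a bijection. For the anchors it holds because only $O(1)$ periods $[n'P,(n'+1)P)$ are involved, and on each of them the midpoint is an affine function of the index with slope $2$.

Let $W$ be the set of windows $w'<w$ with $|Zw'-t|\le 3Z$ for some $t\in X$. Then $|W|=O(j)$. For $\psi\in\{0,1\}^W$, let $\Pi_\psi$ be the process that generates $\Pi(w,\varphi)$, except that the flags in $W$ are set to $\psi$ without reading any data. For every outcome, $\Pi(w,\varphi)$ coincides with $\Pi_\psi$ for some $\psi$, namely for the true flags.

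By~\eqref{eq:read}, in $\Pi_\psi$ every guess is recorded before the corresponding value of $\xi$ is read. All these values have index at least $a-6P>(q-1)R$, so they are not affected by the conditioning. Hence Lemma~\ref{lem:guess} applies to $\Pi_\psi$. With Claims~\ref{cl:bits} and~\ref{cl:right}, it gives
\begin{equation}
\label{eq:large}
\Prob(T_a\text{ and } j\ge2)\le\sum_{j\ge2}2^{O(j)}\,2^{-d-5jZ}\le 2^{-d-Z}.
\end{equation}

For class $1$ we need one more observation. Put $p'=p(a)-6Z$. Let $E_a$ be the event that in the true play the pursuer is present at the end of round $p'$ and
\begin{equation}
\label{eq:commit}
0\le 2a+1-p'-x_{p'}<13Z .
\end{equation}
When $j=1$, all listed indices and all elements of $X$ are greater than $p$. So every $\Pi_\psi$ agrees with the true play up to the end of round $p'$, and $E_a$ is decided before the first guess. A threat of class $1$ implies $E_a$, since $0\le s<Z$ and $|x_p-x_{p'}|\le 6Z$. Therefore Lemma~\ref{lem:guess} gives
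\begin{equation}
\label{eq:small}
\Prob(T_a\text{ and }j=1)=O\bigl(2^{-d-2\kappa\varphi_0}\bigr)\,\Prob(E_a).
\end{equation}

Finally, let $a$ vary over the block. The integer $n$ in the definition of the checkpoint takes $O(1)$ values. If $a$ increases by $2$ and $n$ stays the same, then $p'$ increases by $1$, and the middle term of~\eqref{eq:commit} increases by at least $2$. So in every outcome only $O(Z)$ of the events $E_a$ occur, and $\sum_a\Prob(E_a)=O(Z)$. We sum~\eqref{eq:large} and~\eqref{eq:small} over $a$. Since $R\,2^{-Z}\le 2^{-2\kappa}$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:one}}
For $q\ge1$ let $\Xi_q$ be the data with index in block $q$. For $q\ge2$ let $B_q$ be the event that at least one of the following happens in the true play.
\begin{enumerate}
\item[(i)] More than $K^{4/5}$ windows of block $q$ have $f_w=1$.
\item[(ii)] Some regular integer of block $q$ is threatened by more than $\theta k$ pursuers.
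\end{enumerate}
This event is determined by $\Xi_1,\dots,\Xi_{q+1}$. Condition on $\Xi_1,\dots,\Xi_{q-2}$.

For a fixed $\varphi$, count the integers $a$ of block $q$ that are regular and threatened by more than $\theta k$ pursuers in $\Pi(\lfloor a/Z\rfloor,\varphi)$. By Lemma~\ref{lem:main} and Markov's inequality, their expected number is $O(ZK^{3/4}4^{-\kappa\varphi_0})$. So the expected number of windows of block $q$ with $f_w=1$ is $O(ZK^{3/4})$, and (i) has probability $O(ZK^{-1/20})$.

Suppose that (ii) happens in window $w$. The true play begins with $\Pi(w,\varphi)$ for $\varphi=(f_w,\dots,f_{w+3})$, so $f_w=1$ by the definition of the flags. Only vectors with $\varphi_0=1$ are therefore relevant, and (ii) has probability $O(ZK^{3/4}4^{-\kappa})$.

For large $\kappa$, the conditional probability of $B_q$ is at most $1/100$. By Lemma~\ref{lem:select} there is a choice of the data for which no $B_q$ occurs. By Lemma~\ref{lem:debt}, every nonnegative integer is regular in the resulting play. Hence no integer is threatened by more than $\theta k$ pursuers. \qed

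\section{Escaping the cops}
\label{sec:escape}

From now on $\kappa$ is fixed. We run $J$ copies of the auxiliary game, each $R$ times as fast as the one above it. The cops that remain threats in one game become the pursuers of the next.

\subsection{The graph $G_J$}
Let $J\ge1$ and $\delta_j=JR^j$. For $0\le j<J$ put
\[
n_j(t)=t\delta_j-j,\qquad \lambda_j(n)=\lfloor (n+j)/\delta_j\rfloor ,
\]
so that $\lambda_j(n)=t$ exactly when $n_j(t)\le n<n_j(t+1)$. Define a layered graph $\widetilde G$ whose $n$-th layer is
\[
\{n\}\times H_{\lambda_0(n)}\times\dots\times H_{\lambda_{J-1}(n)} .
\]
Vertices in layers $n-1$ and $n$ are adjacent if, for every $j$, their $j$-th coordinates are equal when $\lambda_j(n-1)=\lambda_j(n)$, and are adjacent in $H$ otherwise. Since $n_j(t)\equiv-j\pmod J$, the second case occurs for at most one $j$. So the maximum degree is at most $\Delta=2^{505}(Z+1)$, whatever the value of $J$.

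The graph $\widetilde G$ is invariant under the shift by $10\delta_J$ layers. In the quotient by this shift, the vertices whose coordinates are all zero vertices form a cycle. Let $G_J$ be the component that contains this cycle. Let $o$ and $o'$ be the vertices of the cycle in layers $0$ and $5\delta_J$.

\begin{lemma}
\label{lem:escape}
Suppose that the robber starts at $o$ and that $k<\theta^{-J}$ cops start at $o'$. Then the robber can forever move along an edge of $G_J$, in every turn, to a vertex not occupied by a cop.
\end{lemma}

\begin{proof}
At time $n=1,2,\dots$ the cops move, and then the robber moves to layer $n$. We view him in $\widetilde G$, where every cop has infinitely many lifts. Call a lift \emph{ahead} at time $n$ if its layer after the cops' move is at least $n$. A lift that stops being ahead is never ahead again.

The robber chooses his $j$-th coordinate by playing the auxiliary game with parameter $k_j=\theta^{J-1-j}k$, using Theorem~\ref{thm:one}. We call this game $j$. Its round $t$ consists of the times in $(n_j(t-1),n_j(t)]$. Its pursuers are the $j$-th coordinates of certain lifts, and a pursuer is deleted as soon as her lift is not ahead. A round lasts $\delta_j$ time steps, so the pursuers obey rule (1).

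The pursuers of block $q\ge2$ are introduced at time $n_j((q-1)R)$, as follows.
\begin{itemize}
\item In game $J-1$ we take, for each cop, her lift in the lowest layer among those that are ahead.
\item In game $j<J-1$ we take the lifts that threaten the integer $q$ in game $j+1$ and are still ahead.
\end{itemize}
The lifts that threaten $q$ in game $j+1$ are known at time $n_{j+1}(q-1)=n_j((q-1)R)-1$. There are at most $\theta k_{j+1}=k_j$ of them. So rule (2) is obeyed too, and the strategy is well defined.

Suppose that at some time $n^*$ it takes the robber to the position of a lift $C$ of a cop. Because of the initial positions, $n^*\ge2\delta_J$. At every time $n\le n^*$ the layer of $C$ lies in $[n,2n^*-n]$, so $C$ is ahead. For $0\le j\le J$ put
\[
a_j=\lfloor (n^*+J-1)/\delta_j\rfloor\ge2 .
\]
For $j<J$, the integer $a_j$ lies in block $a_{j+1}$, and
\[
n_j(a_j-1)<n^*<n_j(a_j+1).
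\]

We show by downward induction that $C$ threatens $a_j$ in game $j$. The pursuers of block $a_J$ of game $J-1$ are introduced less than $2\delta_J$ steps before $n^*$. At that time $C$ is less than $4\delta_J$ layers ahead, so it is one of them.

Now suppose that $C$ is a pursuer of block $a_{j+1}$ in game $j$. From time $n_j(a_j-1)$ to time $n^*$, the $j$-th coordinates of $C$ and of the robber stay in the layers $a_j-1,\dots,a_j+2$ of $H$. At time $n^*$ they are equal. So at time $n_j(a_j-1)$ they agree on every variable that is alive in all these layers. Thus $C$ threatens $a_j$, and if $j>0$ it becomes a pursuer of block $a_j$ in game $j-1$.

In particular $a_0$ is threatened in game $0$. This is impossible, since $\theta k_0=\theta^Jk<1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Since $G_J$ is connected, cops who can win the surrounding game can do so from any initial position, by first walking to their preferred vertices. So Lemma~\ref{lem:escape} gives $\sigma(G_J)\ge\theta^{-J}$.

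Put $L=4^dK^{5/4}$. As $\kappa$ is large, \eqref{eq:size} gives
\[
|V(G_J)|\le 10J\,\bigl(10KZ\,(Z+1)^9\,4^d\bigr)^J\le L^J .
\]
On the other hand,
\[
\theta^{-1}=L^{1/2}K^{1/8}=L^{1/2+2\varepsilon},\qquad\text{where }\varepsilon=\frac{\log K}{16\log L}>0 .
\]
Given a large $g$, let $J$ be the largest integer with $\Delta L^J\le g$. Then $G_J$ has at most $g$ edges, and
\begin{equation}
\label{eq:final}
\theta^{-J}\ge\Bigl(\frac{g}{\Delta L}\Bigr)^{1/2+2\varepsilon}>2g^{1/2+\varepsilon}.
\end{equation}
This proves the theorem. \qed

\section{Generalizations}
\label{sec:general}

Lemma~\ref{lem:escape} applies to any game in which a pursuer can be imitated by a bounded number of cops. In the containment game~\cite{CKM}, for example, a cop occupies an edge and moves to an incident edge, and the robber may not use occupied edges. Two cops on the ends of the edge imitate her. By~\eqref{eq:final}, Theorem~\ref{thm:main} holds for the containment number as well.

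We now turn to Lion and Man. A \emph{strategy} of the man assigns a $1$-Lipschitz path to every tuple of $1$-Lipschitz paths of the lions. If two tuples agree on $[0,t]$, then the assigned paths must agree on $[0,t]$.

\begin{proof}[Proof of Theorem~\ref{thm:lions}]
Take the graph $G_J$ from~\eqref{eq:final}, with edges of unit length. The man starts at $o$, and $k\le g^{1/2+\varepsilon}$ lions start at $o'$.

For each lion and each integer $n\ge1$ we define a set $U_n$ of one or two vertices. Suppose that at time $n-1$ the lion is in the interior of an edge, or leaves a vertex along an edge at full speed for some positive time. Then $U_n$ consists of the ends of that edge. Otherwise the lion is at a vertex at time $n-1$, and $U_n$ consists of this vertex.

Every vertex that the lion visits during $[n-1,n]$ lies in $U_n$. Moreover $U_n\cap U_{n+1}\neq\emptyset$: the last vertex visited during $[n-1,n]$ lies in both sets, and if there is none, the two sets are equal. So two cops starting at $o'$ can occupy $U_n$ after their $n$-th move, for every $n$.

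The man applies Lemma~\ref{lem:escape} against these $2k$ cops and obtains vertices $o=v_0,v_1,\dots$. During $[n-1,n]$ he runs from $v_{n-1}$ to $v_n$. This is a strategy, because $U_n$ is determined by the path of the lion on $[0,t]$ for any $t>n-1$.

Suppose that he is first caught during $(n-1,n]$. For the lion that catches him we have $v_n\notin U_n$. So this lion does not visit $v_n$ during $[n-1,n]$, and is not in the interior of the edge $v_{n-1}v_n$ at time $n-1$. It is not at $v_{n-1}$ at that time either. Hence it enters the edge through $v_{n-1}$ after time $n-1$ and stays strictly behind the man, a contradiction.
\end{proof}

Strategies in continuous games must be interpreted with care, since both players may have winning ones~\cite{BLW}. Theorem~\ref{thm:lions} has an unambiguous consequence. Suppose that the lions commit, at times $0=t_0<t_1<\cdots$ tending to infinity, to their paths on the next interval. Their play against our strategy is then well defined, and they do not catch the man, however short the intervals are.

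\section{Concluding remarks}
\label{sec:conclude}

The proof uses one feature of the surrounding game: a cop who is to stop the robber must enter each layer before he does. In the ordinary game she may enter it just after him and copy his choice. This is why our argument gives no lower bound on $c(G_J)$. It also indicates that a proof of Conjecture~\ref{conj:mohar} has to exploit exact ties in speed between cop and robber. On graphs whose edges are subdivided in an arbitrary way such ties seem hard to arrange, and subdivisions of cubic graphs are a natural test case.

Our value of $\varepsilon$ is very small. What is the infimum of the exponents $\alpha$ such that $\sigma(G)=O(g^\alpha)$ for all connected graphs of genus $g$? By Theorem~\ref{thm:main} and~\cite{BH}, it lies in $(1/2,1]$.

\appendix
\section{Proofs of the preliminary lemmas}
\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
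When $\ell$ increases by one, exactly one of the intervals $[t,t+h(t))$ begins and exactly one ends. So the number of intervals that contain $\ell$ does not depend on $\ell$. The sum of this number over one period equals the sum of $h$ over one period.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:guess}]
We may assume that the procedure reads all strings in the end. When $E$ is decided, start with capital $1$ if $E$ holds and $0$ otherwise. Whenever a guessed string of length $b$ is read, multiply the capital by $2^b$ if the guess is correct and by $0$ if it is not. An unread string is uniform given everything that has been read, so the capital is a martingale with mean $\Prob(E)$. In the event under consideration its final value is at least $2^N$, and Markov's inequality applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:select}]
We choose the values of $\Xi_1,\Xi_2,\dots$ in turn, so that after the $n$-th choice
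\[
\Prob(B_q\mid\Xi_1,\dots,\Xi_n)\le 4^{n-q+2}/100\qquad\text{whenever } q-2\le n\le q+1 .
\]
For $n=q-2$ this is the hypothesis. When $\Xi_n$ is chosen, at most three further inequalities have to be ensured, those with $q\in\{n-1,n,n+1\}$. By Markov's inequality, a random value violates each of them with probability at most $1/4$. So a suitable value exists. For $n=q+1$ the event $B_q$ is decided and has conditional probability at most $64/100$, so it does not occur.
\end{proof}

\end{document}
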